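# Sphere packings with generic radii violate Maxwell's count

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that a packing of $n$ balls in $\mathbb R^3$ with algebraically independent radii has at most $3n-6$ contacts. We disprove this with 11 balls and 28 contacts, and construct such packings with $\frac{16}5n-O(\sqrt n)$ contacts. The analogous bound fails in every dimension $d\ge3$, and the number of contacts per ball can be exponential in $d$. We also show that the isostatic conjecture for jammed packings, which is a theorem in the plane, fails in dimension three, both in a convex container and in a flat torus.

## 1. Introduction

A *packing* is a finite family of balls with disjoint interiors. It is *generic* if its radii are algebraically independent over $\mathbb Q$. Each contact imposes one equation on the centres. One therefore expects a generic packing to have no more contacts than degrees of freedom, which is Maxwell's count.

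### Previous results

In the plane this expectation is correct. Connelly, Gortler and Theran [3] proved that a generic packing of $n\ge 2$ discs has at most $2n-3$ contacts. Dewar [5] proved the bound $2n-2$ for axis-parallel squares of generic sizes. He also observed that the count fails for cubes, which can share corners and flat faces.

For balls, the central problem is the following conjecture of Ozkan et al. [10], as stated in [6, Conjecture 1.1].

> **Genericity conjecture.** A generic packing of $n\ge3$ balls in $\mathbb R^3$ is stress-free, and hence has at most $3n-6$ contacts.

Dewar [6] proved this when two of the balls touch each other and all the rest. Stacking tetrahedra attains $3n-6$, and to my knowledge no generic packing with more contacts was known. The available upper bounds are those for arbitrary radii: $6.803n$ in [7], recently improved in [2].

There is a companion problem for jamming. A jammed packing of $n$ balls in $\mathbb R^d$ needs at least $dn+1$ contacts in a container, and at least $dn-d+1$ in a flat torus. It is *isostatic* if equality holds, that is, if its contact forces are unique up to scale. The **isostatic conjecture** asserts that this is the case whenever the container and the ratios of the radii are generic. It is a standard premise in the physics of granular matter [9, 12]. It was proved for two-dimensional tori by Connelly, Gortler, Solomonides and Yampolskaya [4], and for containers bounded by three circles in [3]. These proofs do not extend to dimension three.

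### New results

Both conjectures fail in dimension three. All our examples exist for nonempty *open* sets of parameters, so no stronger notion of genericity excludes them.

**Theorem A.** In $\mathbb R^3$:

1. There is a generic packing of $11$ balls with $28=3\cdot11-5$ contacts.
2. For every $n$ there is a generic packing of $n$ balls, with radii in $[1,\frac52]$, that has at least $\frac{16}5n-O(\sqrt n)$ contacts.
3. There is a constant $c>0$ with the following property. If $r_1,r_2,\dots$ are independent and uniform in $[1,\frac52]$, then almost surely, for all large $n$, balls of radii $r_1,\dots,r_n$ can be packed with at least $(3+c)n$ contacts.

Let $\gamma_d$ be the supremum of the ratio (contacts)/(balls) over generic packings in $\mathbb R^d$. Maxwell's count predicts $\gamma_d\le d$.

**Theorem B.**

1. For $d\ge4$ we have $\gamma_d\ge\frac32(d-1)$. With Theorem A, this gives $\gamma_d>d$ for every $d\ge3$.
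2. For $d\ge5$ and every $\delta>0$, generic packings with radii in $[1,1+\delta]$ attain ratios arbitrarily close to $\frac43(d-1)>d$.
3. There is a constant $c>0$ such that, for every large $d$, there are $n$ and $\delta>0$ for which *any* $n$ balls with radii in $[1,1+\delta]$ can be packed in $\mathbb R^d$ with at least $2^{cd}n$ contacts. Hence $\gamma_d=2^{\Theta(d)}$.

**Theorem C.** In dimension three:

1. Consider containers that are the intersection of a ball with four half-spaces. For a nonempty open set of containers and radius ratios, there is a jammed packing of $10$ balls with $32$ contacts. The isostatic number is $31$.
2. Let $k\ge3$ and $n=k^2$. For a nonempty open set of lattices $\Lambda$ and radius ratios, there is a jammed packing of $n$ balls in $\mathbb R^3/\Lambda$ with $4n-2k-3$ contacts. The isostatic number is $3n-2$.

The main idea is that symmetry is compatible with generic radii. A reflection duplicates contacts at no cost, but it also duplicates radii. An inversion in a sphere duplicates contacts equally well, while the radii of a ball and of its image can be prescribed independently.

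## 2. The mirror lemma

A *framework* is a graph with a point $x_i$ assigned to each vertex. A *stress* is a weighting $\omega$ of the edges such that $\sum_j\omega_{ij}(x_i-x_j)=0$ for every $i$. The framework is *stress-free* if its only stress is zero. We will use the following observation, proved by removing the last vertex repeatedly.

**(S)** If the vertices can be ordered so that the edges from each vertex to earlier vertices are linearly independent, then the framework is stress-free.

Call a packing *robust* if, for all radius vectors near its own, the centres can be chosen as smooth functions of the radii without changing the contact graph. Algebraically independent vectors are dense, so it suffices to construct robust packings. A packing whose contact framework is stress-free is robust by the implicit function theorem (compare [3, Section 5]).

Write points of $\mathbb R^d$ as $(x,h)\in\mathbb R^{d-1}\times\mathbb R$, and let $e=(0,1)$. Call a packing *mirrored* if it is invariant under $h\mapsto-h$ and each ball is either centred on the hyperplane $h=0$ or disjoint from it.

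Let $B_i$ be the balls of a mirrored packing whose centres $(x_i,h_i)$ have $h_i\ge0$, and let $G$ be their contact graph. The *shadow* of the packing is the framework $(G,(x_i))$ in $\mathbb R^{d-1}$.

**Lemma 1.** Let $P$ be a mirrored packing. Suppose that
$$\text{no nonzero stress $\omega$ of the shadow satisfies }\sum_{ij\in G}\omega_{ij}(h_i-h_j)^2=0.\tag{1}$$
Then there are robust packings arbitrarily close to $P$ with the same contact graph. In particular, this holds if the shadow is stress-free.

*Proof.* For a ball with centre $c$ and radius $r$, and for small $\kappa\in\mathbb R$, put
$$H_\kappa(c,r)=c\cdot e+\frac\kappa2\left(|c|^2-r^2\right),\qquad \iota_\kappa(c,r)=\frac{(c-2H_\kappa e,\ r)}{1+2\kappa H_\kappa}.$$
The map $\iota_0$ is reflection in $h=0$. For $\kappa\ne0$, the map $\iota_\kappa$ is inversion in the sphere with centre $-e/\kappa$ and radius $1/|\kappa|$. It fixes every ball with $H_\kappa=0$. It preserves tangency, because it divides $|c-c'|^2-(r+r')^2$ by $(1+2\kappa H_\kappa)(1+2\kappa H'_\kappa)$.

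Consider the equations
$$|c_i-c_j|^2=(s_i+s_j)^2\quad(ij\in G),\qquad H_{\varepsilon/\lambda}(c_i,s_i)=\lambda\eta_i\quad(\text{all }i).\tag{2}$$
The unknowns are the centres $c_i$ and the scalar $\lambda$. The parameters are $\varepsilon$, the radii $s_i$, and the numbers $\eta_i$ for those $i$ with $h_i>0$. We set $\eta_i=0$ when $h_i=0$. The balls $B_i$ solve (2) with $\varepsilon=0$, $\eta_i=h_i$ and $\lambda=1$.

At this solution, the second group of equations has linearisation $\dot h_i-\dot\lambda h_i$ in the unknowns. We use it to eliminate $\dot h_i$. The full linearisation is then surjective exactly when the map
$$(\dot x,\dot\lambda)\longmapsto\Big((x_i-x_j)\cdot(\dot x_i-\dot x_j)+\dot\lambda(h_i-h_j)^2\Big)_{ij\in G}\tag{3}$$
is surjective. This is condition (1). Hence (2) has a solution that depends smoothly on all nearby parameters.

For each $i$ with $h_i>0$, add the ball $\iota_{\varepsilon/\lambda}(c_i,s_i)$. The balls with $h_i=0$ are fixed by $\iota_{\varepsilon/\lambda}$, so all contacts of $P$ are present. All other pairs remain disjoint by continuity. The added balls have radii
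$$s_i^-=\frac{s_i}{1+2\varepsilon\eta_i}.$$
For any fixed small $\varepsilon\ne0$, the map $(s,\eta)\mapsto(s,s^-)$ is a local diffeomorphism. The resulting packings are therefore robust. ∎

The proof also allows a spherical container centred on the hyperplane. We treat it as a ball of negative radius, so that the contact equation expresses internal tangency.

### A recipe for mirrored packings

Let $X,Y\subset\mathbb R^{d-1}$ be disjoint finite sets, and put
$$\rho(y)=\sqrt{1+\operatorname{dist}(y,X)^2}-1.$$
Suppose that
$$|x-x'|\ge2,\qquad |y-y'|>\rho(y)+\rho(y')\tag{4}$$
for all distinct $x,x'\in X$ and all distinct $y,y'\in Y$.

Take $h>1$ close to $1$. For each $x\in X$, put unit balls at $(x,\pm h)$. For each $y\in Y$, put a ball of radius $\sqrt{h^2+\operatorname{dist}(y,X)^2}-1$ at $(y,0)$. This is a mirrored packing.

Its shadow joins the points of $X$ that are at distance $2$, and joins each $y$ to its nearest points in $X$. If the shadow has $E$ edges, then the packing has
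$$2|X|+|Y|\ \text{ balls and }\ 2E\ \text{ contacts.}\tag{5}$$

## 3. Proof of Theorem A

**Part 1.** Let $X$ be the vertex set of an equilateral triangle of side $2$. On the perpendicular bisector of each side, let $t$ be the signed distance from the midpoint, measured outwards. Let $Y$ consist of five points:

- the centre $o$ of the triangle, where $t=-1/\sqrt3$;
- the point $t=0.45$ on each of the three bisectors;
- the point $t=20$ on one bisector.

At these points $\rho=\sqrt{2+t^2}-1$. We must check that the five discs of radius $\rho(y)$ are disjoint.

Along the distinguished bisector, the disc at $o$ lies in $t<-0.04$, the next disc lies in $-0.04<t<0.94$, and the large disc lies in $t>0.95$. The three discs with $t=0.45$ have radius less than $\frac12$, and their centres are more than $1.7$ apart. The two of them on the other bisectors are separated from the large disc by the line of the distinguished side. So (4) holds.

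The shadow is the complete graph on $X\cup\{o\}$, together with four vertices of degree two. It has $14$ edges, so the packing has $11$ balls and $28$ contacts.

The two edges at each vertex of degree two are independent, so every stress vanishes on them. A stress of the remaining complete graph has one value $\omega$ on the three edges at $o$, and the value $-\omega/3$ on the sides. The sum in (1) is therefore $3\omega h^2$, which is nonzero unless the stress is zero. Lemma 1 applies.

**Part 2.** Take $v_1,v_2\in\mathbb R^2$ of length $2$ with $v_1\cdot v_2=2-\varepsilon$, and let
$$X=\{iv_1+jv_2:0\le i,j<k\}.$$
For each pair of points of $X$ with difference $v_1$, $v_2$ or $v_1-v_2$, put into $Y$ one point of their perpendicular bisector at distance $\varepsilon$ from their midpoint.

When $\varepsilon=0$, the set $X$ is part of the triangular lattice. Each $y$ then has exactly two nearest points, and $\rho(y)=\sqrt2-1<\frac12$. Distinct points of $Y$ are at least $1$ apart.

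Hence (4) holds for small $\varepsilon>0$. The only edges inside $X$ are then those in directions $v_1$ and $v_2$, and each $y$ has two independent edges. Order $X$ lexicographically and put $Y$ last. By (S), the shadow is stress-free.

We have $|Y|=3k^2-4k+1$ and $E=2k(k-1)+2|Y|$. Lemma 1 and (5) give a robust packing with
$$5k^2-4k+1\ \text{ balls and }\ 16k^2-20k+4\ \text{ contacts.}\tag{6}$$
The ratio of its largest radius to its smallest is close to $1+\sqrt2<\frac52$, so we may scale the radii into $(1,\frac52)$. For general $n$, take the largest admissible $k$ and add $O(\sqrt n)$ isolated balls.

**Part 3.** For $k=8$, formula (6) gives $289$ balls and $3\cdot289+1$ contacts. This contact graph is realised by all radius vectors in some product of $289$ pairwise disjoint open subintervals of $[1,\frac52]$. By the strong law of large numbers, there is a constant $\alpha>0$ such that almost surely, for all large $n$, we can build $\lfloor\alpha n\rfloor$ such clusters from the first $n$ balls.

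For the remaining balls we use the Boerdijk–Coxeter helix of regular tetrahedra of side $2$. Consecutive vertices advance by $2/\sqrt{10}$ along its axis, so vertices four or more steps apart are at distance greater than $2$. Unit balls at $L$ consecutive vertices therefore form a packing with $3L-6$ contacts, and it is stress-free by (S). Consequently, any $L$ balls whose radius ratios are sufficiently close to $1$ can be packed in this way.

Fix $L>12/\alpha$ and divide $[1,\frac52]$ into sufficiently short intervals. Grouping the remaining balls by interval puts all but $O(1)$ of them into such helices. Place all clusters far apart. The number of contacts is at least
$$3n+\alpha n-6n/L-O(1)\ge(3+\alpha/2)n-O(1).\qquad∎$$

## 4. Proof of Theorem B

**Part 1.** Take $v_1,\dots,v_{d-1}\in\mathbb R^{d-1}$ of length $2$, with pairwise inner products $2-\varepsilon$. Let
$$X=\Big\{\sum m_iv_i:0\le m_i<k\Big\},\qquad N=|X|.$$

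First take $\varepsilon=0$. We can then realise $v_i=\sqrt2(e_i-e_0)$, where $e_0,\dots,e_{d-1}$ are orthonormal. Let $g=\frac1d\sum v_i$ be the centre of the regular simplex $\Delta=\{0,v_1,\dots,v_{d-1}\}$. For a lattice point $x=\sum m_iv_i$ and $j\in\{1,2\}$, put $m_0=j-\sum_{i\ge1}m_i$. Then
$$|x-jg|^2=2\sum_{i\ge0}m_i^2-\frac{2j^2}d\ \ge\ 2j-\frac{2j^2}d.\tag{7}$$

Let $Y$ consist of the centres $x\pm g$ of those simplices $x\pm\Delta$ that are contained in $X$. By (7) with $j=1$, the nearest lattice points to each centre are exactly the vertices of its simplex, and $\rho=\sqrt{3-2/d}-1$. By (7) with $j=2$, and because lattice points are at least $2$ apart, distinct centres are at squared distance at least $4-8/d$. This exceeds $4\rho^2$, since $2\sqrt{3-2/d}>3$.

Now take a small $\varepsilon>0$. Move each $y$ to the circumcentre of its perturbed simplex. Then move it slightly away from one vertex, keeping it equidistant from the other $d-1$. Condition (4) persists, and each $y$ has $d-1$ independent edges. The edges inside $X$ are those in the directions $v_i$. By (S), the shadow is stress-free.

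As $k\to\infty$ we have $|Y|\sim2N$ and $E\sim3(d-1)N$. Lemma 1 and (5) give $\gamma_d\ge6(d-1)/4$.

**Part 2.** For $z\in\{1,\dots,k\}^{d-1}$, put two unit balls at $(\frac32z,\pm\frac{\sqrt7}2)$ if the coordinate sum of $z$ is even. Put one unit ball at $(\frac32z,0)$ if it is odd.

Since $\frac94+\frac74=4$ and $\frac32\sqrt2>2$, this is a mirrored packing whose shadow is the grid graph. The shadow is stress-free by (S). There are asymptotically $\frac32k^{d-1}$ balls and $2(d-1)k^{d-1}$ contacts. Apply Lemma 1 and rescale slightly.

**Part 3.** Here we use a different mechanism, based on the classical focal parabolas of a Dupin cyclide.

**Lemma 2.** Let $A,B\subset\mathbb R^\ell$ be finite, with $|a-b|\ge2$ for all $a\in A$ and $b\in B$. Suppose that distinct points of the same set are more than $2(1+\delta)$ apart. Then for every assignment of radii in $[1,1+\delta]$ to $A\cup B$, there is a packing in $\mathbb R^{\ell+3}$ whose contacts are exactly the pairs with $|a-b|=2$.

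*Proof.* If $a$ has radius $1+s$, centre its ball at $(a,s,2\sqrt s,0)$. If $b$ has radius $1+t$, centre its ball at $(b,-t,0,2\sqrt t)$. The squared distance between these centres is
$$|a-b|^2+(s+t)^2+4s+4t=(2+s+t)^2+|a-b|^2-4.$$
Balls from the same set are disjoint because of their first $\ell$ coordinates. ∎

Suppose a binary linear code of length $\ell$ has $M$ words of minimum weight $w$. Some coordinate equals $1$ in at least $M/\ell$ of these words. Split the code into two sets $A,B$ according to that coordinate. Embed the words in $\mathbb R^\ell$ as $0/1$ vectors, and halve that coordinate.

Squared distances within $A$ or within $B$ are at least $w$. Squared distances between $A$ and $B$ are at least $w-\frac34$, and each point attains this value at least $M/\ell$ times. After scaling, Lemma 2 gives packings in $\mathbb R^{\ell+3}$ with ratio (contacts)/(balls) at least $M/(2\ell)$.

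Codes with $M$ exponential in $\ell$ were constructed by Ashikhmin, Barg and Vlăduţ [1]. We recall the construction in order to control the lengths.

By Garcia and Stichtenoth [8], for each $j\ge1$ there is a curve over $\mathbb F_{256}$ of genus $g\le16^j$ with at least $N=15\cdot16^j$ rational points. Fix $N$ of them. By Weil's bound, the number of divisor classes of a given degree is at most $17^{2g}\le2^{0.55N}$. Hence some class contains at least $2^{0.45N}/(N+1)$ sums of $N/2$ distinct chosen points.

Take a divisor $D$ in this class whose support avoids the chosen points, and evaluate the Riemann–Roch space $L(D)$ at those points. Every nonzero word has weight at least $N/2$, and each of the sums above is the zero set of a word of weight exactly $N/2$.

Now replace each symbol, $\mathbb F_2$-linearly, by a word of the binary simplex code of length $255$. All nonzero words of that code have equal weight. We obtain a binary linear code with
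$$\ell=255N,\qquad M\ge2^{0.45N}/(N+1).$$

Given a large $d$, take the largest $j$ with $\ell+3\le d$. Then $N\ge d/5000$, which proves the lower bound. Finally, $\gamma_d\le3^d$, since a ball touches at most $3^d$ balls that are at least as large as itself. ∎

## 5. Jamming in a convex container

We call a packing *jammed* if every assignment of velocities to the centres that decreases no contact gap to first order is trivial. Here trivial means zero in a container, and constant in a torus. This rules out all nontrivial continuous motions, and in a torus it is equivalent to collective jamming [4].

We use the following standard criterion [11].

**(J)** Suppose that there are strictly positive normal forces on all contacts that keep every ball in equilibrium. Suppose also that only trivial velocities preserve all contacts to first order. Then the packing is jammed.

Indeed, the forces do zero total work, so if no gap decreases then none increases. For a fixed list of contacts, being jammed is an open condition, because it says that the gradients of the gaps positively span a fixed vector space.

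### Proof of Theorem C(1)

We use the same letter for a ball and its centre. Put
$$x_1=(1,\tfrac1{\sqrt3},0),\quad x_2=(-1,\tfrac1{\sqrt3},0),\quad x_3=(0,-\tfrac2{\sqrt3},0),\quad R=\sqrt{7/3},\quad\theta=\tfrac{1+\sqrt3}2.$$
The *reference configuration* consists of:

- six unit balls $a_i^\pm=x_i\pm e$;
- a ball $p$ of radius $R-1$ and a spherical wall $q$ of radius $R+1$, both centred at $0$;
- three balls $b_{ij}=-\theta x_k$ of radius $\sqrt3-1$, where $\{i,j,k\}=\{1,2,3\}$.

Each $a_i^\pm$ touches $p$ and $q$, and each $b_{ij}$ touches $a_i^\pm$ and $a_j^\pm$. We keep these $24$ contacts and the four contacts $a_1^\pm a_2^\pm$, $a_2^\pm a_3^\pm$. We will open the five contacts $a_i^+a_i^-$ and $a_1^\pm a_3^\pm$. All other gaps are positive.

**Step 1. There are robust configurations arbitrarily near the reference with exactly these 28 contacts.**

Increase $R$ slightly, changing $p$ and $q$ accordingly. Replace the heights $\pm1$ by $\pm h$, where $h>1$ and $R^2-h^2>\frac43$. Move $x_1,x_2,x_3$ to the circle of radius $\sqrt{R^2-h^2}$, keeping $|x_1-x_2|=|x_2-x_3|=2$. This opens the five unwanted contacts.

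Next move $p$ to $(\varepsilon,0,0)$, where $\varepsilon>0$ is much smaller still. A ball of radius $R+1-|c|$ centred on the ellipsoid $|c|+|c-p|=2R$ touches both $p$ and $q$. Put $a_2^+$ on the section of this ellipsoid at height $h$, and slide $a_1^+,a_3^+$ along the section until they touch $a_2^+$. Reflect to obtain the $a_i^-$.

Finally, restore the contacts of each $b_{ij}$ by moving it within the mirror plane. Its centre is a transversal intersection of two circles. The resulting configuration is mirrored.

We check (1). Stresses of the shadow vanish at the $b_{ij}$, so we discard these vertices. The map (3) then goes from $\mathbb R^{11}$ to $\mathbb R^8$. We must show that its kernel is just the three-dimensional space of planar rigid motions.

Modulo these motions, we may assume $\dot q=0$ and $\dot p=(\varepsilon\nu,0)$. Write $x_i=(X_i,Y_i)$. Subtracting the equation for $qa_i$ from that for $pa_i$ and dividing by $-\varepsilon$, we obtain the square system
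$$x_i\cdot\dot x_i+\dot\lambda h^2=0,\qquad\dot X_i+\nu(X_i-\varepsilon)=0\qquad(i=1,2,3),$$
$$(x_i-x_{i+1})\cdot(\dot x_i-\dot x_{i+1})=0\qquad(i=1,2).$$
By continuity, it suffices to show that this system is nonsingular at the reference values, where $\varepsilon=0$ and $h=1$.

There $(\dot X_1,\dot X_2,\dot X_3)=(-\nu,\nu,0)$, so the edge $12$ forces $\nu=0$. Then $\dot Y_2=-\sqrt3\dot\lambda$ and $\dot Y_3=\frac{\sqrt3}2\dot\lambda$, so the edge $23$ forces $\dot\lambda=0$. All unknowns vanish, and Lemma 1 applies.

**Step 2. The frameworks on the 11 centres of these robust configurations are infinitesimally rigid.**

Let $\omega$ be a stress. Differentiate the contact equations with respect to the radius $r_i$, multiply by $\omega$, and sum. This gives
$$\sum_j\omega_{ij}(r_i+r_j)=0.$$
(Such stresses are called edge-length equilibrium stresses in [3].) Thus, on each ball, the numbers $\omega_{ij}(r_i+r_j)$ form an affine dependence among its contact points.

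The four contact points on $b_{12}$ admit at most one such dependence up to scale. Suppose that $\omega$ vanishes on these contacts.

The other four contact points on $a_1^\pm$ are affinely independent. Indeed, in the reference configuration the contacts with $p$ and $q$ are antipodal in the direction $a_1^\pm$, and the vectors $a_1^\pm,a_2^\pm,b_{13}$ are linearly independent. So $\omega$ vanishes at $a_1^\pm$, and hence at $b_{13}$. In the same way it vanishes at $a_3^\pm$, then at $b_{23}$, and finally at $a_2^\pm$.

The space of stresses therefore has dimension at most one. The rigidity matrix has rank at least $27=3\cdot11-6$, as required.

**Step 3. Forces and flat walls.**

We first work in the reference configuration. A coefficient $\omega$ on a contact $cc'$ denotes the force $\omega(c-c')$ on $c$. Assign the following coefficients.

| contacts | $a_1a_2,\ a_2a_3$ | $a_1b_{12},\ a_3b_{23}$ | $a_1b_{13},\ a_3b_{13}$ | $a_2b_{12},\ a_2b_{23}$ |
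|---|---|---|---|---|
| coefficient | $\theta$ | $1$ | $2$ | $3$ |

Multiply them by $1+\eta$ for the upper balls $a_i^+$, and by $1-\eta$ for the lower ones.

Since $x_1+x_2+x_3=0$, the resultant on $a_i^\pm$ is $3(1\pm\eta)a_i^\pm$ for $i=1,3$, and $6(1\pm\eta)a_2^\pm$ for $i=2$. Give coefficient $1$ to the six contacts of $p$. Then $p$ is in equilibrium, and each $a_i^\pm$ is balanced by a positive force from $q$.

Put $u=b_{13}/|b_{13}|$. The resultants on $b_{12}$ and $b_{13}$ are
$$F_{12}=8(\tfrac12,1,-\eta),\qquad F_{13}=8(u-\eta e).$$
The resultant $F_{23}$ is the reflection of $F_{12}$ in the vertical plane through $0$ and $x_2$. Split $F_{13}$ into the two forces $\frac12F_{13}\pm\eta\,e\times u$.

Balance each of the resulting four forces by a flat wall that is tangent to its ball and has that force as outer normal. For small $\eta$, these walls miss all other balls, as the following values at $\eta=0$ show:

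- In the direction $(1,2,0)/\sqrt5$, the ball $b_{12}$ reaches beyond $2.14$, and no other ball reaches $1.97$. The wall at $b_{23}$ is symmetric.
- In the direction $u$, the ball $b_{13}$ reaches beyond $2.30$, and no other ball reaches $1.58$.

Fix a small $\eta>0$. The torques of the four forces about $0$ span $\mathbb R^3$. Indeed, the two torques at $b_{13}$ differ by a nonzero multiple of $e$. Modulo $e$, the torques of $F_{12}$ and $F_{13}$ are $-8\eta\,b_{12}\times e$ and $-8\eta\,b_{13}\times e$, which are independent.

Now pass to a robust configuration from Step 1 that is sufficiently close to the reference. Restore equilibrium at $p$ by slightly changing its six forces, whose directions span $\mathbb R^3$. Then restore equilibrium at each $a_i^\pm$ by slightly changing the forces from $q$ and from its two neighbours $b_{ij}$. These three directions are independent.

Define the four walls from the new resultants as before. All $28+4$ contact forces are positive, the walls miss the other balls, and the torques about the centre of $q$ still span $\mathbb R^3$.

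By Step 2, a velocity field that preserves all contacts is a rotation about the centre of $q$. The flat walls force its angular velocity to be orthogonal to all four torques, so it is zero. By (J), the packing is jammed.

**Step 4. Openness.**

Perturb the container and the ten radii $r_i$ arbitrarily but slightly. By robustness, we can build the 28-contact configuration with radii $\sigma r_i$ inside the new sphere, for any $\sigma$ near $1$. We may also rotate it about the centre of that sphere.

Tangency to the flat walls gives four equations in $\sigma$ and the rotation. We claim that their linearisation is invertible. Along a vector in its kernel, all contacts persist to first order. The total work of the forces from Step 3 is then both zero and a positive multiple of $\dot\sigma$. Hence $\dot\sigma=0$, and the rotation vanishes by Step 3.

The implicit function theorem now gives a packing with the same $32$ contacts for all nearby containers and radius ratios. It is jammed, since that is an open condition. ∎

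## 6. Jamming in a torus

We prove Theorem C(2). Here the role of a ball and its mirror image is played by two translates of one ball.

**The reference packing.** Put
$$\beta=\tfrac76,\quad R=\tfrac{11}{12},\quad t=\tfrac{121}{200},\qquad u_1=(1,\beta,1),\quad u_2=(1,-\beta,1),\quad\lambda=(0,0,2).$$
Place balls of radius $R$ at the points of the lattice generated by $u_1,u_2,\lambda$. Each touches exactly its eight neighbours at $(\pm1,\pm\beta,\pm1)$.

Let $\Lambda_0$ be generated by
$$\lambda,\qquad \mu_1=ku_1-u_2,\qquad \mu_2=ku_2-u_1.$$
Replace the ball at the origin by two touching balls $o^\pm$ of radius $t$, centred at $(0,\pm t,0)$, and repeat this $\Lambda_0$-periodically. We have
$$2+(\beta-t)^2=(R+t)^2,\qquad R+t<\min(2,\,2\beta-t).$$
So this is a packing, and each of $o^\pm$ touches the four old neighbours on its side.

The map $iu_1+ju_2\mapsto i+kj$ identifies the lattice points modulo $\Lambda_0$ with $\mathbb Z/(k^2-1)$. We take representatives $(i,j)$ with $0\le i,j<k$, omitting $(k-1,k-1)$. After the replacement there are $n=k^2$ balls in the torus.

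Form a directed graph on these balls, with edges $v\to v+u_1$ and $v\to v+u_2$. At the origin, use the edges
$$-u_2\to o^+\to u_1,\qquad -u_1\to o^-\to u_2,\qquad o^-\to o^+.$$
There are $2n-1$ edges. For an edge $f$, write $d_f=(x_f,y_f,z_f)$ for its vector. Apart from $o^-\to o^+$, the edges are of two kinds.

- There are $2k$ *seam edges*, which leave the set of representatives. Of these, $k-1$ end in its translate by $\mu_1$, and $k-1$ end in its translate by $\mu_2$. The remaining two, the *corner edges*, end at $o^\pm+\mu_1+\mu_2$.
- There are $2n-2-2k$ *inner edges*. They form a connected spanning subgraph.

**The horizontal framework has a unique stress up to scale, and it is positive.** Project all edge vectors to the $xy$-plane, and denote the projections by bars. Equilibrium at $o^\pm$ forces the four edges joining them to other balls to carry one common value $g$. The edge $o^-\to o^+$ then carries $g(\beta-t)/t$.

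Put $\vartheta=t/(2\beta)<\frac12$. The edges $o^+\to u_1$ and $-u_1\to o^-$ project to $(1-\vartheta)\bar u_1+\vartheta\bar u_2$. The other two project to $\vartheta\bar u_1+(1-\vartheta)\bar u_2$.

Follow the $\bar u_1$-component of the force along $u_1,2u_1,\dots,-u_1$. This path visits every ball other than $o^\pm$ exactly once. The component starts at $(1-\vartheta)g$, gains $\vartheta g$ at $u_2$, loses $\vartheta g$ at $-u_2$, and is otherwise constant. It therefore ends with the required value $(1-\vartheta)g$. The $\bar u_2$-components behave symmetrically.

So $g$ determines a unique stress $\omega$, which is positive when $g>0$. The horizontal rigidity matrix has rank $2n-2$, and its kernel consists of the translations. These properties persist under small perturbations.

**Nearby lattices and radii.** Rotate a lattice near $\Lambda_0$ so that $\lambda=(0,0,2h)$. Put the representative $(i,j)$ at height $(i+j)h$, and put $o^\pm$ at height $0$. Given radii $r_v$ near the reference radii, consider the $2n-1$ equations
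$$|d_f|=\sigma(r_v+r_w)\qquad(f=vw)$$
in the horizontal positions and the scale $\sigma$. Their linearisation is surjective, because the only stress is positive and so is not orthogonal to the column for $\sigma$. Hence, up to horizontal translation, they have a locally unique solution, which depends smoothly on the data.

Every inner edge has $z_f=h$. Thus $d_f-\lambda$ has the same length as $d_f$, and gives a **second contact**. If $0<z_f<h$ on every seam edge, then $d_f-\lambda$ is longer than $d_f$ on those edges. We then have a packing with exactly
$$(2n-1)+(2n-2-2k)=4n-2k-3$$
contacts.

Consider a velocity field that preserves these contacts. The double contacts make its vertical component constant. Its horizontal component is then constant too. By (J) and openness, it remains to find one such packing, arbitrarily near the reference, that has positive equilibrium forces.

For this it suffices to find a circulation $\varphi$ on the directed graph such that
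$$|\varphi_f|<h\,\omega_f\ \text{ on inner edges},\qquad\varphi_f=\omega_fz_f\ \text{ on all other edges}.\tag{8}$$
Indeed, give the contacts $d_f$ and $d_f-\lambda$ of an inner edge the coefficients $\frac12(\omega_f\pm\varphi_f/h)$, and give every other contact the coefficient $\omega_f$. All coefficients are positive. The horizontal forces balance because $\omega$ is a stress, and the vertical forces balance because $\varphi$ is a circulation.

**The circulation.** For small $\tau>0$, let $\delta=(\xi,0,-\tau)$, where
$$(1+\xi)^2+(1-\tau)^2=2,\qquad \xi=\tau+O(\tau^2).$$
Replace each $\mu_i$ by $\mu_i+\delta$. Keep $h=1$, and leave all representatives other than $o^\pm$ unchanged. The seam edges other than the corner edges become $u_i+\delta$, which have the correct length.

Move $o^\pm$ to $(x,\pm t',0)$ and give them radius $t'$. The remaining contact equations are
$$(1-x)^2+1=(1+x+2\xi)^2+(1-2\tau)^2=(R+t')^2-(\beta-t')^2.$$
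They give $x=O(\tau^2)$ and $t'=t+O(\tau^2)$. All seam edges now have $0<z_f<1$.

Let $\omega$ be the horizontal stress of this packing, normalised to be close to the reference stress. Put
$$\varphi_f=\frac{1-\tau}{1+\xi}\,\omega_fx_f.$$
This is a circulation, by equilibrium in the $x$-direction. On the inner edges, $\varphi_f=(1-2\tau+O(\tau^2))\,\omega_f$. On every other edge except the two corner edges, $\varphi_f=\omega_fz_f$.

On each corner edge, $\varphi_f$ exceeds $\omega_fz_f$ by $(2\tau+O(\tau^2))\,\omega_f>0$. That edge lies on a directed cycle whose other edges are inner: take a monotone grid path from $o^+$ to $(k-1,k-2)$, or from $o^-$ to $(k-2,k-1)$. Subtract the excess along this cycle.

For small $\tau$, the values on the inner edges remain in $(0,\omega_f)$. So (8) holds, and the proof is complete. ∎

## 7. What remains open

We have not determined $\gamma_3$, which lies between $3.2$ and $6.803$. We also do not know whether Maxwell's count holds in dimensions three and four for generic radii that are sufficiently close to equal.

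The tori in Theorem C(2) have one short period, so that a ball touches two translates of a neighbour. This is allowed in the setting of [4]. Whether generic jammed packings are isostatic when all periods are long remains open.

Finally, these are existence results, and they do not contradict the observation that typical simulated packings are isostatic. They show that in dimension three, generic radii alone cannot account for that observation.
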